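\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{The Nourdin--Viens density formula\\ from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Nourdin and Viens for the density of a
centered, Malliavin differentiable random variable. One explicit function is
inserted in the integration by parts formula, and the law is read off from the
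resulting identity. The existence of the density, its expression, its
normalizing constant and its support are obtained together. The same function
also handles the case where no uniform non-degeneracy is assumed.
\end{abstract}

\bigskip

{\small\noindent\textbf{Key words:} Malliavin calculus; density formula;
integration by parts; Stein kernel.}

\medskip

{\small\noindent\textbf{2020 Mathematics Subject Classification:} 60H07; 60G15;
60E05.}

\section{Introduction}

Let $N$ be a standard Gaussian random variable, so that
$E\big(NF(N)\big)=E\big(F'(N)\big)$ for every Lipschitz function $F$. Fix
$t\geq0$, take $F(z)=(t-z)e^{z^2/2}$ on $[0,t]$, and extend $F$ continuously by
constants. Then $zF(z)-F'(z)$ equals $tz$ to the left of $0$, $e^{z^2/2}$
between $0$ and $t$, and $0$ to the right of $t$. Hence
\[
E\big(e^{N^2/2}\,\1_{[0,t]}(N)\big)=\frac{E|N|}{2}\,t .
\]
Thus the law of $N$, weighted by $e^{z^2/2}$, is a multiple of Lebesgue measure
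on $[0,\infty)$, and we have recovered the Gaussian density from integration by
parts.

The purpose of this note is to show that the same computation proves the main
theorem of Nourdin and Viens \cite{NV08}. Let $Z$ be a centered element of the
Malliavin--Sobolev space $\DD$ of an isonormal Gaussian process over a Hilbert
space $\HH$, and let $g:\R\to\R$ be a Borel function such that
\begin{equation}\label{g}
g(Z)=E\big(\langle DZ,-DL^{-1}Z\rangle_\HH\,\big|\,Z\big)
\quad\mbox{almost surely}
\end{equation}
(the notation is recalled in Section \ref{tools}). Theorem 3.1 of \cite{NV08}
states that, if $g(Z)$ is bounded below by a positive constant, then $Z$ has a
density with support $\R$, given almost everywhere by
\begin{equation}\label{rho}
\rho(z)=\frac{E|Z|}{2g(z)}\,e^{-A(z)},\qquad\mbox{where}\quad
A(z)=\int_0^z\frac{x\,dx}{g(x)} .
\end{equation}
The journal version \cite{NV09} extends the formula to the case $g(Z)>0$, and
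shows that this condition is also necessary for a density to exist. We prove
both versions.

\medskip

Let us describe the earlier arguments. Their common starting point, and ours, is
the identity $E\big(ZF(Z)\big)=E\big(g(Z)F'(Z)\big)$ of Nourdin and Peccati
\cite{NP09}, which says that $g$ is a Stein kernel for $Z$. The proof in
\cite{NV08} then has four more stages. It shows that a density $\rho$ exists. It
identifies $g\rho$ with $\varphi(z)=E\big(Z\1_{\{Z>z\}}\big)$. It determines the
support and shows that $\varphi$ is positive, using the theorem that an element
of $\DD$ has connected support \cite[Proposition 2.1.7]{Nua}. Finally, it
integrates the differential equation $\varphi'/\varphi=-z/g$. The proofs in
\cite{NV09}, \cite[Section 8]{Nou} and \cite[Chapter 10]{NPbook} follow the same
plan.

The shortest route that we can assemble from the literature goes through two
later papers on Stein kernels. D\"obler \cite[Section 2]{Dob} proves the
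equality of measures $g(z)P(Z\in dz)=\varphi(z)dz$ by means of the zero-bias
transformation of Goldstein and Reinert \cite{GR}, and deduces the criterion for
absolute continuity and the positivity of the density between the endpoints of
the support. Once these are known, Saumard \cite[Section 2]{Sau} obtains
(\ref{rho}) by integrating $(\log\varphi)'$; see also
\cite[Proposition 1]{KT}. This route still has to construct the density in terms
of the unknown function $\varphi$ and then solve for $\varphi$. For the theorem
of \cite{NV08}, one must also check that the endpoints of the support are
infinite.

\medskip

We replace everything that follows integration by parts with the single identity
\begin{equation}\label{key}
E\big(g(Z)e^{A(Z)}\,\1_{[0,t]}(Z)\big)=\frac{E|Z|}{2}\,t,\qquad t\geq0,
\end{equation}
obtained from the test function $(t-z)e^{A(z)}$. The function $\varphi$ does not
appear, no differential equation has to be solved, and neither absolute
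continuity nor the support needs an argument of its own.

The general idea of identifying a law by inserting a well-chosen function in
such an identity is Stein's \cite[Lecture VI]{Ste}. It was used on Wiener space
by Kusuoka and Tudor \cite{KT}, for a regular target density given in advance.
The integrating factor $e^A$ is classical: it is the scale density of the
diffusion $dY=-Y\,dt+\sqrt{2g(Y)}\,dW$, see \cite[Chapter 15]{KaTa}. The
extension of integration by parts to Borel derivatives, which we prove in our
first step, is also known; compare \cite[Section 8]{Nou} and
\cite[Lemma 2.1]{Dob}. Our contribution is the choice of test function and the
resulting direct proof of (\ref{key}), which we have not seen elsewhere.

\medskip

Section \ref{tools} lists the standard facts that we use. Section \ref{density}
contains the proof, first for the theorem of \cite{NV08} and then for its
extension in \cite{NV09}.

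\section{Tools from Malliavin calculus}\label{tools}

Our notation is that of \cite{Nua}. Let $X$ be an isonormal Gaussian process
over a real separable Hilbert space $\HH$, on a probability space whose
$\sigma$-field is generated by $X$. We write $D$ for the Malliavin derivative,
$\DD$ for its domain in $L^2(\Omega)$, and $\delta$ for its adjoint. If $J_m$ is
the projection on the $m$th Wiener chaos, then $L=-\sum_{m\geq1}mJ_m$ and
$L^{-1}=-\sum_{m\geq1}m^{-1}J_m$. We need two facts.

\begin{itemize}
\item \emph{Chain rule} \cite[Proposition 1.2.3]{Nua}. If $Z\in\DD$ and
$F:\R\to\R$ is $C^1$ with bounded derivative, then $F(Z)\in\DD$ and
$DF(Z)=F'(Z)DZ$.

\item \emph{Duality}. If $Z\in L^2(\Omega)$ is centered, the relation
$\delta D=-L$ \cite[Proposition 1.4.3]{Nua} gives $Z=\delta(-DL^{-1}Z)$. By the
definition of $\delta$, therefore,
\begin{equation}\label{dual}
E(ZY)=E\langle DY,-DL^{-1}Z\rangle_\HH\quad\mbox{for all }Y\in\DD .
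\end{equation}
\end{itemize}

For $Z\in\DD$, the scalar product in (\ref{g}) is integrable by the
Cauchy--Schwarz inequality. So $g$ exists, $g(Z)$ is integrable, and $g$ is
unique up to a null set for the law of $Z$.

We also use the functional monotone class theorem, in this form: a vector space
of bounded functions on $\R$ which contains the bounded continuous functions,
and is stable under uniformly bounded pointwise limits of sequences, contains
all bounded Borel functions.

\section{The density formula}\label{density}

Throughout this section, $Z\in\DD$ is centered, and $g$ and $A$ are as in
(\ref{g}) and (\ref{rho}). We set $c=\frac12E|Z|$. Since $E(Z)=0$, we have
$E\big(Z\1_{\{Z<0\}}\big)=-c$.

\subsection{The non-degenerate case}

\begin{thm}[Nourdin and Viens \cite{NV08}]\label{main}
Suppose that $g(Z)\geq\sigma_{\min}^2$ almost surely, for some
$\sigma_{\min}>0$. Then the law of $Z$ has support $\R$ and has a density
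$\rho$, which satisfies
\[
\rho(z)=\frac{E|Z|}{2g(z)}\exp\left(-\int_0^z\frac{x\,dx}{g(x)}\right)
\quad\mbox{for almost all }z\in\R .
\]
\end{thm}

\noindent\textit{Proof}. \textit{Step 1: Integration by parts}. If $h$ is a
bounded Borel function and $F(z)=F(0)+\int_0^zh(x)dx$, then
\begin{equation}\label{ibp}
E\big(ZF(Z)\big)=E\big(g(Z)h(Z)\big).
\end{equation}
Indeed, we may take $F(0)=0$ because $Z$ is centered. For continuous $h$, apply
(\ref{dual}) to $Y=F(Z)$, use the chain rule, and condition on $Z$. Both sides
of (\ref{ibp}) are linear in $h$, and they pass to uniformly bounded pointwise
limits by dominated convergence, since $|ZF(Z)|\leq Z^2\sup|h|$ and $g(Z)$ is
integrable. The monotone class theorem gives the general case.

\medskip

\textit{Step 2: The test function}. Choose the version of $g$ so that
$g\geq\sigma_{\min}^2$ everywhere; then $A$ is locally Lipschitz. Fix $t\geq0$
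and set
\begin{equation}\label{F}
F(z)=\begin{cases}
t,&z<0,\\
(t-z)e^{A(z)},&0\leq z\leq t,\\
0,&z>t,
\end{cases}
\qquad
h(z)=\left(\frac{z(t-z)}{g(z)}-1\right)e^{A(z)}\,\1_{[0,t]}(z).
\end{equation}
The function $F$ is Lipschitz, $h$ is bounded and Borel, and $F'=h$ almost
everywhere, so (\ref{ibp}) applies. For \emph{every} real $z$,
\[
zF(z)-g(z)h(z)=tz\,\1_{\{z<0\}}+g(z)e^{A(z)}\,\1_{[0,t]}(z).
\]
Putting $z=Z$ and taking expectations, we get
$E\big(g(Z)e^{A(Z)}\1_{[0,t]}(Z)\big)=ct$, which is (\ref{key}).

As $t\geq0$ is arbitrary, the measures $g(z)e^{A(z)}P(Z\in dz)$ and $c\,dz$
agree on $[0,\infty)$. They agree on $(-\infty,0]$ too, because replacing $Z$ by
$-Z$ turns $g(z)$ and $A(z)$ into $g(-z)$ and $A(-z)$. Dividing by $ge^A$ gives
\[
P(Z\in dz)=\frac{c}{g(z)}\,e^{-A(z)}\,dz\quad\mbox{on }\R .
\]
The total mass is $1$, so $c>0$ and this density is positive everywhere. Hence
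the support is $\R$, and any other version of $g$ agrees with ours Lebesgue
almost everywhere. \qed

\begin{rem}{\rm
Here is how $F$ is found. If $F=ue^A$, then $zF-gF'=-ge^Au'$, so $u$ should have
slope $-1$ on $[0,t]$. Taking $u(t)=0$ lets us extend $F$ by zero on the right.
The constant extension on the left leaves the term $tz\1_{\{z<0\}}$, and the
expectation of this term supplies the normalizing constant. This is why we need
not check beforehand that (\ref{rho}) has integral one, as we would in order to
use the usual Stein equation. Note also that the case $t=0$ of (\ref{key})
excludes an atom at the origin.}
\end{rem}

The Gaussian estimates for which the formula was designed follow at once.

\begin{cor}[\cite{NV08}]
If $0<\sigma_{\min}^2\leq g(Z)\leq\sigma_{\max}^2$ almost surely, then, for
almost all $z\in\R$,
\[
\frac{E|Z|}{2\sigma_{\max}^2}\,e^{-z^2/(2\sigma_{\min}^2)}\leq\rho(z)\leq
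\frac{E|Z|}{2\sigma_{\min}^2}\,e^{-z^2/(2\sigma_{\max}^2)} .
\]
\end{cor}

\noindent\textit{Proof}. Use
$z^2/(2\sigma_{\max}^2)\leq A(z)\leq z^2/(2\sigma_{\min}^2)$ in
(\ref{rho}). \qed

\subsection{The general case}

The proof of Theorem \ref{main} is complete as it stands. We now check that the
same test function gives the stronger statement of the journal version. Step 1
above made no use of the lower bound on $g$, so (\ref{ibp}) remains available.

\begin{thm}[Nourdin and Viens \cite{NV09}]\label{general}
The law of $Z$ has a density if and only if $g(Z)>0$ almost surely. When this
holds, the support is a closed interval containing $0$, and the density is given
by {\rm(\ref{rho})} almost everywhere on that interval.
\end{thm}

\noindent\textit{Proof}. \textit{Step 1: Sufficiency and the formula}. Suppose
that $g(Z)>0$ almost surely, and choose $g$ positive everywhere. Now $A$ takes
values in $[0,\infty]$, and $I=\{A<\infty\}$ is an interval containing $0$. By
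monotone convergence, (\ref{ibp}) gives
\[
E\left(Z\int_0^Zh(x)dx\right)=E\big(g(Z)h(Z)\big)
\quad\mbox{for every Borel }h\geq0 .
\]
The left-hand side is at most $E|Z|\int_\R h$, so by linearity (\ref{ibp}) holds
for every Lebesgue integrable Borel function $h$. Moreover, the choice
$h(x)=|x|/g(x)$ yields $E\big(|Z|A(Z)\big)=E|Z|<\infty$, so $Z\in I$ almost
surely.

For $t\in I$ with $t\geq0$, the function $F$ in (\ref{F}) is absolutely
continuous and its derivative $h$ is Lebesgue integrable. Step 2 of the previous
proof therefore applies with $I$ in place of $\R$, and gives
$P(Z\in dz)=c\,g(z)^{-1}e^{-A(z)}\1_I(z)\,dz$. This density is positive on $I$.
Hence the support is the closure of $I$, and on it any two versions of $g$ agree
Lebesgue almost everywhere.

\medskip

\textit{Step 2: Necessity}. Let $B=\{g\leq0\}$, and apply (\ref{ibp}) to
$h=\1_B$ and $F(z)=\int_0^z\1_B(x)dx$. Since $ZF(Z)\geq0\geq g(Z)\1_B(Z)$, we
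get $ZF(Z)=0$ almost surely. Thus $Z$ lies almost surely in $J=\{F=0\}$. As $F$
is nondecreasing, $J$ is an interval; as $F$ is constant on $J$, the set
$B\cap J$ is Lebesgue null. If $Z$ has a density, it follows that
$P\big(g(Z)\leq0\big)=P(Z\in B\cap J)=0$. \qed

\end{document}
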